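# A short proof that sorted narrowing is complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghardt proved that narrowing stays complete if one discards every goal containing an equation whose two sides have disjoint computed sorts. We give a short, self-contained proof. It includes the decidability of the disjointness test, the correctness of the sort computation, and the completeness of the underlying lazy narrowing calculus. We also make explicit a strictness property that the original proof uses, and show that the theorem fails without it.

## 1. What was known and what is new

The main theorem of Burghardt's report [1, Theorem 75] says that a complete narrowing calculus which preserves solutions remains complete when restricted by sorts. Its principal instance is Hölldobler's lazy narrowing [2]. The final argument in [1] is brief, but it rests on most of the preceding report and on Hölldobler's completeness theorem. I know of no later proof.

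Several related results are known. Completeness of unsorted lazy narrowing is studied in [2, 3]. Other pruning tests appear in [4, 5]. The first-order theory of term equations with regular membership constraints is decidable [6]. We use none of these results. We need only syntactic unification and elementary facts about regular tree grammars.

The new proof rests on two observations.

1. The sorts in the theorem can be read off from one finite algebra. Substitutions therefore need not be encoded as trees.
2. The sort computation for a term $v$ is itself lazy narrowing, applied to $v=z$. One descent lemma therefore gives both the correctness of the computed sorts and the completeness of the calculus.

| Task | In [1] | Here |
|---|---|---|
| Decide the test | A lifted term algebra of substitutions, with composition and factorization algorithms (Sections 3–5) | Evaluate a unifier in a finite algebra (Lemma 1) |
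| Justify the computed sorts | Five separate inductions (items 66–70) | One minimal counterexample (Lemma 3) |
| Handle sorted variables | Compile sorts into new rewrite rules | No translation |
| Prove lazy narrowing complete | Cite [2] | Reuse the descent lemma (Lemma 2) |
| Allow sorted rules | Indicated, by way of a conditional calculus | Covered by the same proof |

The individual tools are classical. Our cost is Burghardt's rank [1, Definition 65]. Letting a fixed solution guide a derivation is the standard method for completeness proofs [4, 8]. Representing all regular constraints by one deterministic automaton is also standard; see [7]. What is new is the resulting proof and the counterexample in Section 2.

The report defers some simplification rules to its author's 1993 full version, which I have not seen. Below, "Burghardt's range computation" means the rules stated in the report or used in its examples. The completeness statements hold for every correct range computation.

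## 2. Setting and statement

### Terms and sorts

There are finitely many *constructors*, including a constant, and finitely many *defined symbols*. A *pattern* is a term built from constructors and variables. A *value* is a ground pattern, and $T$ is the set of values. Substitutions are written on the left.

A *sort* on a finite set $X$ of variables is a set $\sigma\subseteq T^X$ of assignments, given as a finite union of products of regular tree languages. These are the semi-independent regular t-sets that annotate terms in [1, Definitions 38 and 56]. Indeed, an independent t-set is the product of its projections, and erasing the other variables from its grammar gives a grammar for each projection.

We write $\top$ for an unconstrained sort, and $\sigma v=\{av:a\in\sigma\}$. An *extended sort* is a set $\sigma u$, where $u$ is a pattern. Variables may repeat in $u$.

### Rewriting

There are finitely many rules
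$$f(u_1,\dots,u_n)\to r\quad[\mu].$$
Here $f$ is a defined symbol, the $u_i$ are patterns, and $\mu$ is a sort on their variables. These variables include those of $r$.

Solutions may contain *parameters*, which are variables not used in goals. The parameters range over a nonempty set $\kappa$ of assignments of values. Following [1, Definition 61], the step $\gamma f(\bar u)\to\gamma r$ is allowed, in any context, under this condition:

> For every $e\in\kappa$ there is $m\in\mu$ such that $e\gamma x\to^* mx$ for all $x$ for which $e\gamma x$ reduces to a value.

If every $\mu$ is $\top$, this is ordinary rewriting. On ground terms $\kappa$ plays no role, and $s\to t$ implies $es\to et$ for $e\in\kappa$. As in [1], we assume that this defines a confluent and terminating relation.

Let $t{\downarrow}$ be the normal form of $t$. Let $|t|$ be the length of a longest reduction from $t$, which is finite by König's lemma. Normalizing a subterm first shows that, for every context $K$,
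$$|K[s]|\ \ge\ |s|+|K[s{\downarrow}]|. \tag{1}$$

A ground term is *safe* if every subterm of every reduct of it, including the term itself, reduces to a value. Values are safe. Subterms and reducts of safe terms are safe.

### Goals and solutions

A *goal* $(\sigma;E)$ consists of a sort and a finite list of equations in the variables of that sort. A *solution* consists of a set $\kappa$, an element $e\in\kappa$, and a substitution $\rho$ of normal forms over the parameters, such that:

1. $(\rho s){\downarrow}=(\rho t){\downarrow}$ for every equation $s=t$;
2. $e\rho s$ is safe whenever $s$ is a variable of $\sigma$ or a side of an equation;
3. the *witness* $x\mapsto(e\rho x){\downarrow}$ belongs to $\sigma$.

We keep $\kappa$ and $e$ fixed and speak of the solution $\rho$. Its *cost* is the sum of $|\rho s|$ over all sides $s$ of equations.

A *ground solution* is one without parameters, and is thus an element of $\sigma$. The witness $a$ of any solution is a ground solution, because $as$ is a reduct of $e\rho s$.

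### The test

Put
$$\operatorname{val}(\sigma,v)=\{(av){\downarrow}: a\in\sigma,\ av\text{ safe}\}.$$
A *range operator* assigns to $(\sigma,v)$ a finite union of extended sorts $\operatorname{rg}(\sigma,v)\supseteq\operatorname{val}(\sigma,v)$. A goal $(\sigma;E)$ *passes the test* if
$$\operatorname{rg}(\sigma,s)\cap\operatorname{rg}(\sigma,t)\ne\emptyset\quad\text{for every equation } s=t \text{ in } E.$$
A witness gives both sides of each equation a common value. Hence
$$\text{every goal that has a solution passes the test.}\tag{2}$$

### General calculi

Fix a set $X$ of query variables, present in all goals. Let $\operatorname{Sol}(G)$ be the set of restrictions to $X$ of solutions of $G$.

A *calculus* is a relation $\Rightarrow$ on goals together with a class of solved goals. Bindings are kept as equations. The calculus *preserves solutions* if $G\Rightarrow G'$ implies $\operatorname{Sol}(G')\subseteq\operatorname{Sol}(G)$. It is *complete for $G$* if every member of $\operatorname{Sol}(G)$ lies in $\operatorname{Sol}(G')$ for some solved $G'$ derivable from $G$.

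An unsorted calculus uses only the sort $\top$. For a sort $\sigma$ on $X$, let $G^\sigma$ be $G$ with its sort intersected with $\sigma\times\top$.

### Lazy narrowing

Select an equation, read it in either direction, and replace it as follows.

| Rule | Selected equation | Replacement | Other effect |
|---|---|---|---|
| (ln) | $f(\bar s)=t$ | all $s_i=u_i$, and $r=t$ | $\sigma$ becomes $\sigma\times\mu$ |
| (d) | $g(\bar s)=g(\bar t)$ | all $s_i=t_i$ | none |
| (im) | $x=g(\bar t)$ | all $y_i=t_i$ | bind $x:=g(\bar y)$ |
| (v) | $x=y$ | nothing | bind $x:=y$ if they differ |

In (ln), $f(\bar u)\to r\ [\mu]$ is a fresh variant of a rule. The symbol $g$ is arbitrary, and the $y_i$ are fresh variables of sort $\top$. A binding is applied to all equations, including the new ones. The bound variable stays in the domain of the sort.

When no equation remains, the *answer* is $(\theta,\tau)$, where $\theta$ is the composite of the bindings and $\tau$ is the final sort. Apart from the sorts, this is a fragment of the usual calculus [2, 3]. Adding rules cannot harm completeness.

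**Theorem.**

**(a)** Extended sorts are effectively closed under intersection, and their emptiness is decidable. So the test is decidable for every computable range operator.

**(b)** Burghardt's range computation gives a range operator, in whatever order its rules are applied and whenever it is stopped.

For every range operator, the following hold.

**(c)** Suppose a calculus preserves solutions and is complete for $G$. For every $\rho\in\operatorname{Sol}(G^\sigma)$ there is a derivation $G=G_0\Rightarrow\dots\Rightarrow G_n$ such that $G_n$ is solved, $\rho\in\operatorname{Sol}(G_n^\sigma)$, and every $G_i^\sigma$ passes the test.

**(d)** Let $\rho$ solve a goal $G$, and fix any strategy for selecting equations. Some lazy narrowing derivation from $G$, all of whose goals pass the test, has an answer $(\theta,\tau)$ that subsumes $\rho$. This means that $\rho$ has an extension $\rho'$ with $\rho'\theta=\rho'$ and with witness in $\tau$.

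Conversely, let $(\theta,\tau)$ be any answer for $G$. Let $\delta$ be a ground instance of $\theta$ such that $x\mapsto(\delta x){\downarrow}$ lies in $\tau$. Then $\delta$ makes the two sides of every equation of $G$ convertible.

Parts (c) and (d) are Theorem 75 of [1], whose side conditions on (ln) and (d) are the test applied to the new equations. Part (d) allows non-ground solutions, nonlinear rules and nontrivially sorted rules.

### Why safety appears

Lemma 63 of [1] asserts *strictness*: if a ground term $f(\bar s)$ reduces to a value, then so does every $s_i$. Given strictness and confluence, a term is safe exactly when it reduces to a value. Then $\operatorname{val}(\sigma,v)$ is the set $\mathit{nf}[\sigma v]$ of [1]. Also, every solution in the sense of [1, Definition 74] normalizes to one of ours: take $\kappa$ to be its t-set, and take $e$ from its condition 3. So, under the property that [1] uses, our theorem covers all the solutions considered there.

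Strictness does not follow from the definitions in [1], however, and Theorem 75 is false without it. Consider these orthogonal, terminating rules, all of sort $\top$:
$$\mathrm{fst}(\mathrm{pair}(x,y))\to x,\qquad p(x)\to\mathrm{pair}(x,q(x)),\qquad q(\mathrm{suc}(x))\to\mathrm{suc}(q(x)).$$
The equation $\mathrm{fst}(p(0))=0$ holds. The only possible step is (ln), which creates $p(0)=\mathrm{pair}(x,y)$. But $p(0)$ has no value. Even the coarse bound of [1, Algorithm 70] detects this, since its productions $M_q\to\mathrm{suc}(M_q)$ and $M_p\to\mathrm{pair}(T,M_q)$ generate nothing. The step is therefore forbidden, and the solution is lost.

We do not assume that the whole system is strict. We require safety only of one instance of the solution at hand.

## 3. Deciding the test

**Lemma 1.** Let all equations of a goal $(\sigma;E)$ be between patterns, and let $z$ be one of its variables. The values of $z$ under the ground solutions form a computable extended sort, and one can decide whether it is empty.

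*Proof.* Write the grammars defining $\sigma$ with productions $A\to c(A_1,\dots,A_n)$. Define the *colour* $h(w)$ of a value $w$ to be the set of nonterminals that generate it.

The colour of $c(w_1,\dots,w_n)$ is a computable function of $c$ and the colours of the $w_i$. So the colours that occur form a finite algebra $Q$, computed by closing the colours of the constants under these functions. The map $h:T\to Q$ is a surjective homomorphism. Each colour class is regular: use the colours as nonterminals and the operation tables as productions. Whether $a\in\sigma$ can be read off from $h\circ a$.

If $E$ is not unifiable, there is no solution. Otherwise let $\beta$ be a most general unifier. Let $Y$ be the set of variables occurring in the terms $\beta x$, where $x$ ranges over the variables of $\sigma$. The ground solutions are exactly the $b\beta$ with $b$ in
$$\tau=\{b\in T^Y: b\beta\in\sigma\}.$$
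The colour of $b\beta x$ is obtained by evaluating $\beta x$ in $Q$ at $h\circ b$. Hence $\tau$ is a union of products of colour classes, which we list by running through the finite set $Q^Y$. The required set is $\tau(\beta z)$. It is empty exactly when the list is empty. ∎

**Proof of (a).** Rename variables apart and apply Lemma 1 to $(\sigma_1\times\sigma_2\times\top;\ u_1=z,\ u_2=z)$. The values of $z$ form $\sigma_1u_1\cap\sigma_2u_2$. Intersection distributes over finite unions. ∎

## 4. Completeness

**Lemma 2 (descent).** Let $\rho$ solve a goal containing $f(\bar s)=t$. Suppose a fresh variant $f(\bar u)\to r\ [\mu]$ of a rule gives a rewrite step
$$f((\rho s_1){\downarrow},\dots,(\rho s_n){\downarrow})=\gamma f(\bar u)\to\gamma r .$$
Then $\rho\cup\gamma$ solves the goal obtained by (ln) with this rule, and it has smaller cost.

*Proof.* We have $\gamma u_i=(\rho s_i){\downarrow}$. So all $\gamma u_i$ and all $\gamma x$ are normal forms, and the equations $s_i=u_i$ hold. The equation $r=t$ holds by confluence.

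Each of $\rho s_i$, $\gamma u_i$, $\gamma x$ and $\gamma r$ is a subterm of a reduct of $\rho f(\bar s)$. Its $e$-instance is therefore safe. In particular every $e\gamma x$ reduces to a value, so the definition of rewriting puts $x\mapsto(e\gamma x){\downarrow}$ in $\mu$.

Finally, $|\gamma u_i|=0$, and (1) gives $|\rho f(\bar s)|\ge\sum_i|\rho s_i|+1+|\gamma r|$. ∎

**Proof of (d).** We construct the derivation while extending $\rho$, so that it solves each successive goal and syntactically unifies each binding. By (2), every goal then passes the test.

Consider the selected equation. Suppose first that it has a side $f(\bar s)$ for which $f((\rho s_1){\downarrow},\dots,(\rho s_n){\downarrow})$ is reducible. The redex must be at the root. Apply (ln) as in Lemma 2, which lowers the cost.

Otherwise, for each non-variable side $g(\bar s)$, the normal form of its $\rho$-instance is $g((\rho s_1){\downarrow},\dots,(\rho s_n){\downarrow})$. There are three cases.

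- If neither side is a variable, their head symbols agree, and so do the normal forms of corresponding arguments under $\rho$. Apply (d).
- If the equation is $x=g(\bar t)$, then $\rho x=g((\rho t_1){\downarrow},\dots,(\rho t_n){\downarrow})$. Apply (im) and put $\rho y_i=(\rho t_i){\downarrow}$.
- If the equation is $x=y$, then $\rho x=\rho y$. Apply (v).

In these three cases $\rho$ unifies the binding, if there is one, so applying the binding changes no $\rho$-instance. The instantiated equation is simply deleted or replaced by the equations between its arguments. All new instances are subterms of old ones, so $\rho$ remains a solution. The cost does not increase, by (1), and the total size of the instantiated equations decreases.

Thus the pair (cost, size) decreases lexicographically at every step. A step is available as long as an equation remains, so we reach an answer $(\theta,\tau)$. The final extension $\rho'$ unifies every binding, so $\rho'\theta=\rho'$. Its witness lies in $\tau$.

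For the converse, note that $\theta$, and hence $\delta$, unifies every binding. Read the derivation backwards. Rules (d), (im) and (v) preserve convertibility of the $\delta$-instances because convertibility is a congruence. For (ln), let $ax=(\delta x){\downarrow}$. The assignment $a$ satisfies $\mu$, so
$$\delta f(\bar s)\leftrightarrow^* af(\bar u)\to ar\leftrightarrow^*\delta t. \qquad ∎$$

**Proof of (c).** Completeness gives a derivation $G_0\Rightarrow\dots\Rightarrow G_n$ with $G_n$ solved and $\rho\in\operatorname{Sol}(G_n)$. Preservation gives $\rho\in\operatorname{Sol}(G_i)$ for every $i$. The constraint $\sigma$ concerns only $X$, and $\rho$ satisfies it. Hence $\rho\in\operatorname{Sol}(G_i^\sigma)$ for every $i$, and (2) applies. ∎

**Remarks.**

1. If $\rho$ is ground, the proof of (d) uses (im) only with constructors, so $\theta$ substitutes patterns. The proof of Lemma 1 then computes the exact set $\{b:b\theta\in\tau\}$ of well-sorted instances. In the same way, the sort may be pulled back along any pattern binding during the derivation, since the witness satisfies that binding.
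2. The proofs of (c) and (d) do not use regularity. They apply to arbitrary sets of assignments, including dependent t-sets.
3. The proof of (c) is unchanged if "safe" is replaced by "reduces to a value" in the definitions of solution and of $\operatorname{val}$.

## 5. Computing ranges

In this section all solutions are ground, and goals have a distinguished variable $z$. The computation of $\operatorname{rg}(\sigma,v)$ starts from
$$G(\sigma,v)=(\sigma\times\top;\ v=z).$$
The values of $z$ under its solutions form $\operatorname{val}(\sigma,v)$, and a solution $a$ has cost $|av|$. The computation repeatedly replaces a goal by finitely many alternatives. In [1], the equation $s=u$ is written $(s:u)$, and a sort name inside a term stands for a fresh variable of that sort.

A set $\mathcal H$ of goals *covers* $G$ if, for every solution $a$ of $G$, some member of $\mathcal H$ has a solution $b$ with $bz=az$ and no larger cost. It covers $G$ *strictly* if $b$ can always be chosen with smaller cost. Coverings compose. A composite is strict if every branch contains a strict step.

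### Local rules

*Unfolding* [1, Definition 64.1] replaces a goal by its (ln)-successors at an equation $f(\bar s)=t$. It may use any subset of the rules that contains an applicable rule whenever some rule applies to the values of $\bar s$.

Under a solution $a$, the term $f((as_1){\downarrow},\dots,(as_n){\downarrow})$ has values as arguments and reduces to a value. So it is a redex. By Lemma 2, unfolding is a strict covering.

The other local steps are coverings:

- Deleting an equation, or replacing the sort and the pattern equations by consequences of them, retains every solution at no larger cost. This includes the approximation rule of [1] and the intersection of constraints on a variable.
- Using a pattern equation $x=u$ to replace $x$ by $u$ elsewhere changes no instance under a solution.
- Decomposing $c(\bar s)=c(\bar t)$, for a constructor $c$, retains every solution. By (1), the cost does not increase.
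- *Naming* a subterm replaces an occurrence of $s$ by a fresh variable $y$ and adds $s=y$. Extend a solution $a$ by $ay=(as){\downarrow}$. Safety is retained, and by (1) the cost does not increase.

Plainly we may also split a sort into cases, rename variables other than $z$, project away unused ones, and drop duplicate or unsolvable alternatives.

### Global rules

A *call* of $(\sigma,v)$ in a goal $H$ is an equation $s=u$ such that $u$ is a pattern and $bs\in\sigma v$ for every solution $b$ of $H$. Typically $s$ is a renamed copy of $v$ whose variables carry a renamed copy of $\sigma$.

Consider a family of triples $(\sigma_k,v_k,L_k)$ with $L_k\subseteq T$. A solution $b$ of $H$ *respects the bounds* if $bu\in L_j$ for every $j$ and every call $s=u$ of $(\sigma_j,v_j)$ in $H$.

**Lemma 3.** For each $k$, let $\mathcal H_k$ strictly cover $G(\sigma_k,v_k)$. Suppose that $bz\in L_k$ whenever $b$ solves a member of $\mathcal H_k$ and respects the bounds. Then $\operatorname{val}(\sigma_k,v_k)\subseteq L_k$ for all $k$. Consequently, every solution of every goal respects the bounds.

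*Proof.* Otherwise, choose $k$ and a solution $a$ of $G(\sigma_k,v_k)$ with $az\notin L_k$ and with least possible cost. Some member of $\mathcal H_k$ has a solution $b$ of smaller cost with $bz=az$.

Each call $s=u$ of $(\sigma_j,v_j)$ in that member yields a solution of $G(\sigma_j,v_j)$ with $z\mapsto bu$. Its cost is $|bs|$, which is at most the cost of $b$. By minimality, $bu\in L_j$. So $b$ respects the bounds, and $az=bz\in L_k$, a contradiction.

The last assertion follows because $bu\in\operatorname{val}(\sigma_j,v_j)$ for every call of $(\sigma_j,v_j)$. ∎

Burghardt's three global rules apply to the alternatives derived from one goal $G(\sigma,v)$, with an unfolding on every branch and with the recursive occurrences of $v$ being calls. (His Lemma 69 leaves these two conditions implicit.) The alternatives thus form a strict cover. Each has an *output* pattern, which is equated with $z$. Each global rule is now a choice of $L$ in Lemma 3.

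**Loop checking** [1, Lemma 67]. Each alternative either has a call with right side $x$ and outputs $u_i(x)$, or outputs a value $w_j$. Let $L$ be generated by the productions $S\to u_i(S)$ and $S\to w_j$.

If $bx\in L$, then $u_i(bx)\in L$. Also $w_j\in L$. So Lemma 3 applies, and we may replace the goal by the constraint $z\in L$.

**Constructor deletion** [1, Lemma 68]. Some alternatives have a call whose right side is among the patterns $u_1,\dots,u_m$. The outputs of the other alternatives have no instance in common with these patterns. Let $L$ consist of the values that are instances of no $u_i$.

Alternatives of the first kind have no solution that respects the bounds. The others output members of $L$. By Lemma 3, those of the first kind have no solution at all, and may be deleted.

**Argument estimation** [1, Lemma 69]. Fix a pattern $u(x_1,\dots,x_n)$ containing $x_1$. Each alternative is of one of three kinds:

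- it has a call with right side $u(y,\dots)$ and outputs $u(p_i(y),\dots)$, where $p_i(y)$ is a pattern in $y$;
- it outputs $u(w_j,\dots)$, where $w_j$ is a value;
- its output has no instance in common with $u$.

Let $S$ be generated by $S\to p_i(S)$ and $S\to w_j$. Let $L$ consist of all values except those of the form $u(w,\dots)$ with $w\notin S$.

In the first kind, respecting the bounds gives $by\in S$, so $p_i(by)\in S$ and $bz\in L$. In the other two kinds, $bz\in L$ is immediate. By Lemma 3, we may add the constraint $y\in S$ to the alternatives of the first kind.

Each of these transformations retains all solutions at no larger cost. They are therefore coverings, and may be nested and mixed freely with the local steps.

### Stopping

By naming subterms, we can *flatten* any goal, so that each equation is either between patterns or of the form $f(\bar y)=y$.

Define regular languages $M_f$ as in [1, Algorithm 70]. Each rule $f(\bar u)\to r\ [\mu]$ contributes a production $M_f\to\hat r$. To form $\hat r$, replace each maximal subterm of $r$ headed by a defined symbol $g$ by $M_g$. Replace each remaining variable $x$ by the regular language $\mu x$.

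Apply Lemma 3 to the family $(\top,f(\bar x),M_f)$, with the covers obtained by unfolding once and flattening. If a solution respects the bounds, its value of $z$ is generated by $\hat r$, and so lies in $M_f$. The lemma shows that replacing an equation $f(\bar y)=y$ by the constraint $y\in M_f$ is a covering.

**Proof of (b).** After any finite number of steps, the alternatives cover $G(\sigma,v)$. To stop, flatten them and replace each remaining equation $f(\bar y)=y$ by $y\in M_f$. This gives a finite cover whose equations are all between patterns.

By Lemma 1, its values of $z$ form a computable finite union of extended sorts. By the definition of covering, this union contains $\operatorname{val}(\sigma,v)$. If $v$ is a pattern, no step is needed and the result is exactly $\sigma v$. ∎

This completes the proof of the theorem.

**Example.** Take the four addition rules used in [1], with variables ranging over numerals:
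$$x+0\to x,\quad x+\mathrm{suc}(y)\to\mathrm{suc}(x+y),\quad 0+x\to x,\quad \mathrm{suc}(x)+y\to\mathrm{suc}(x+y).$$
Unfold $x+x=z$ with the first two rules. Then name the resulting subterm $\mathrm{suc}(y)+y$ and unfold it with the last two. After simplification, one alternative is $0=z$, and the other is $y+y=z',\ \mathrm{suc}(\mathrm{suc}(z'))=z$. Loop checking gives $S\to0\mid\mathrm{suc}(\mathrm{suc}(S))$, the even numerals.

## Appendix: the subsort test

The theorem does not need inclusion of extended sorts. The report decides it for single extended sorts but gives no algorithm for finite unions. That case is decidable by [6]. The colouring gives a short direct proof, using a counting idea also found in [7].

**Proposition.** It is decidable whether $\sigma u\subseteq\tau_1u_1\cup\dots\cup\tau_mu_m$.

*Proof.* Use one colouring for all these sorts, and let $d$ bound the depths of the $u_i$. Suppose that $a\in\sigma$ and that $au$ lies outside the union.

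Cut each value $ax$ at depth $d+1$, placing distinct variables at the cuts. This writes $a=b\gamma$, where $\gamma$ comes from a finite computable list, up to renaming. The pattern $p=\gamma u$ has no variable at depth at most $d$.

For this $p$, whether $bp\in\tau_iu_i$ depends only on $h\circ b$ and on which subterms of $p$ become equal under $b$. Removing such equalities cannot turn a non-member into a member.

Let $N$ be the number of pairs of subterms of $p$. Choose $N+1$ representatives of each colour, or all its values if there are fewer. They can be computed by repeated emptiness tests on regular languages.

Fix a variable $y$, and keep $b$ unchanged on the others. A pair of subterms that is unequal under $b$ becomes equal for at most one value of $y$. To see this, substitute for the other variables and inspect a topmost position where the two terms differ. So, unless $by$ is already a representative, we can replace it by a representative of the same colour without creating any equality.

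Doing this for each variable in turn gives a counterexample $b'\gamma u$ with $b'\gamma\in\sigma$, in which $b'$ uses only representatives. There are finitely many such candidates, and each can be checked by matching and evaluating colours. ∎
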